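\documentclass[11pt]{article}
\usepackage{amsfonts, amsthm, amssymb, amsmath, stmaryrd}
\usepackage[all]{xy}
\usepackage{hyperref}

\def\from{\colon}
\def\Z{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\M{\mathcal{M}}
\def\eps{\varepsilon}
\newcommand{\powerseries}[1]{\llbracket #1 \rrbracket}
\newcommand{\laurentseries}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Nil}{Nil}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}

\title{The Lubin-Tate tower in positive characteristic\\ via a fixed point argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K=\FF_q\laurentseries{\pi}$, and let $G_0$ be a one-dimensional formal $\OO_K$-module of height $n$ over an algebraically closed field. Weinstein proved that the deformation space of $G_0$ with infinite Drinfeld level structure is cut out of $n$ copies of the universal cover by a determinant condition. We give a short proof of this theorem, as an isomorphism of formal schemes and for all $q$ and $n$. We show directly that any $n$ points of the universal cover form a Drinfeld basis for exactly one deformation, whose parameters are the fixed point of a contraction. The theorem follows by applying this in heights $n$ and $1$, together with a column operation on a Moore determinant.
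\end{abstract}

\section{Introduction}

Fix a local field $K=\FF_q\laurentseries{\pi}$, an algebraically closed field $k$ containing $\FF_q$, and a formal $\OO_K$-module $G_0$ over $k$ of dimension $1$ and height $n$. By \cite{Drinfeld}, deformations of $G_0$ with a Drinfeld level $\pi^m$ structure are classified by a complete local algebra $A_m$ over $\OO_L=k\powerseries{\pi}$. The Lubin-Tate space at infinite level is $\M_{G_0}=\Spf A$, where $A$ is the completion of $\varinjlim A_m$ along the maximal ideal of $A_0$. Weinstein described this space in terms of the universal cover $\tilde{G}_0=\varprojlim_\pi G_0$, its canonical lift $\tilde{G}$ to $\OO_L$, and a determinant map $\delta\from\tilde{G}^n\to\wedge\tilde{G}$. His main theorem (\cite{W12}, Thm.~4.5.1) is the isomorphism
\[ \M_{G_0}\cong \tilde{G}^n\times_{\wedge\tilde{G}}\M_{\wedge G_0}, \]
where $\wedge G_0$ is the top exterior power of $G_0$, a formal module of height $1$.

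The purpose of this paper is to give a short proof of that theorem (Thm.~\ref{mainthm}). We forget the morphism to $\Spf\OO_L$, and treat $\pi$ as one more deformation parameter $u_0$ alongside the usual $u_1,\dots,u_{n-1}$. Any $n$ points of $\tilde{G}_0$ lift canonically to the universal cover of every deformation. The condition that the lifts form a Drinfeld basis consists of $n$ equations in the $n$ parameters, and it has the form $u=\Phi(u)$ for a contraction $\Phi$. So it has exactly one solution, and $\M_{G_0}\to\tilde{G}_0^n$ is an isomorphism over $k$. The same holds for $\wedge G_0$, and the fiber product formula is a formal consequence.

The mechanism is already visible when $n=1$. A deformation is given by $[\pi](T)=uT+T^q$, where $u$ is the image of $\pi$. A point of $\tilde{G}_0$ is a nilpotent element $t$ with a compatible system of $q$-power roots. Its lift to the deformation has first coordinate
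\[ x(u)=\lim_{m\to\infty}[\pi^m]\bigl(t^{1/q^m}\bigr)=t+ut^{1/q}+O(u^2), \]
and this is a Drinfeld basis exactly when $u=-x(u)^{q-1}$. On the right side $u$ only occurs multiplied by nilpotent elements, so the equation can be solved by iteration. The iteration produces the expansion $\pi=-t^{q-1}-t^{2q-3+1/q}+\cdots$ of the uniformizer in $A=k\powerseries{t^{1/q^\infty}}$.

The proof in \cite{W12} works with coordinate rings. It uses the regularity of the $A_m$ and a comparison of ideals along the tower to show that $A$ is reduced, and then that $A$ is perfect. It treats height $1$ separately, shows that Frobenius is surjective on the coordinate ring of the fiber product, and compares the two rings modulo Frobenius powers of an ideal of definition. The determinant of a level structure is imported from \cite{W10}, \S3. The isomorphism $A\cong k\powerseries{X_1^{1/q^\infty},\dots,X_n^{1/q^\infty}}$ comes at the end, as a consequence. We prove that isomorphism first, and need none of these steps. Apart from Weierstrass division, our only input is Drinfeld's universal deformation at level $0$, recalled in \S\ref{standard}.

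The theorem was extended to all nonarchimedean local fields in \cite{W16}, \S2. For $p$-divisible groups, Scholze and Weinstein (\cite{SW}, \S6.4) prove a version on generic fibers using their classification of $p$-divisible groups over $\OO_{\mathbb{C}_p}$, and Hedayatzadeh \cite{Hed} generalizes it to other exterior powers. Our argument needs $\OO_L$ to contain its residue field, and we make no claim in mixed characteristic.

Several of our ingredients are known, and we reprove them in the few lines they require. Lemma~\ref{lifting} is the standard rigidity of universal covers (\cite{W12}, Prop.~3.1.4). Lemma~\ref{moore} is Moore's identity (\cite{Goss}, Ch.~1), which was applied to Drinfeld bases of level $\pi$ in \cite{W10}, Lemma~3.4. The series in \S\ref{determinant} are local versions of Anderson's generating functions \cite{Anderson}. For Drinfeld modules, the functional equation of their Moore determinant goes back to Anderson and to Hamahata \cite{Hamahata}, and Hu and Ou-Yang \cite{HO} use it to compute the Weil pairing. Successive approximation has been part of the subject since \cite{LT}, and the closest precursor of our contraction estimate is the congruence modulo the square of an ideal in \cite{W12}, Lemma~4.6.1. What we believe to be new is the fixed point argument of \S\ref{fixedpoint} and the resulting route to the theorem.

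\subsection{Notation and conventions}

Throughout, $R$ is an arbitrary discrete $k$-algebra and $\Nil(R)$ is its nilradical. An ideal $N$ is \emph{nilpotent} if $N^r=0$ for some $r$; finitely many nilpotent elements generate such an ideal. Congruences between tuples or sequences are taken termwise. We put $\eps=(-1)^{n-1}$.

We identify an affine formal scheme $\Spf B$ over $k$ with the functor sending $R$ to the set of continuous $k$-algebra maps $B\to R$. Isomorphisms and fiber products can be checked on these functors. For example $(\Spf\OO_L)(R)=\Nil(R)$, by taking the image of $\pi$. The ring $k\powerseries{X_1^{1/q^\infty},\dots,X_n^{1/q^\infty}}$ is the $(X_1,\dots,X_n)$-adic completion of $k[X_1^{1/q^\infty},\dots,X_n^{1/q^\infty}]$.

\section{Universal covers and determinants}

\subsection{Lifting through nilpotent ideals}

Let $P(T)=c_0T+c_1T^q+\cdots\in R[T]$ be an $\FF_q$-linear polynomial with $c_0$ nilpotent. It defines a formal $\OO_K$-module $H$ over $R$, namely the formal additive group with $\pi$ acting by $P$. We write $P^r$ for the $r$th iterate of $P$.

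\begin{defn} The \emph{universal cover} $\tilde{H}(R)=\varprojlim_\pi H(R)$ is the set of sequences $x=(x^{(m)})_{m\in\Z}$ in $\Nil(R)$ with $P(x^{(m+1)})=x^{(m)}$ for all $m$. It is a $K$-vector space, with $(\pi x)^{(m)}=x^{(m-1)}$.
\end{defn}

If $J$ is a nilpotent ideal, then so is $N=J+(c_0)$, and $P(N^s)\subset N^{s+1}$ for $s\geq 1$. Hence $P^r(J)=0$ for large $r$. In particular, every $x\in\tilde{H}(R)$ has $x^{(m)}=0$ for $m\ll 0$.

\begin{lemma}\label{lifting} If $J$ is a nilpotent ideal, then $\tilde{H}(R)\to\tilde{H}(R/J)$ is a bijection.
\end{lemma}

\begin{proof} Choose $r$ with $P^r(J)=0$. Given $\bar{x}\in\tilde{H}(R/J)$, let $x^{(m)}$ be the value of $P^r$ on any lift of $\bar{x}^{(m+r)}$ to $R$. Such a lift is nilpotent, and the value does not depend on it because $P^r$ is additive. Since $P$ takes lifts of $\bar{x}^{(m+r+1)}$ to lifts of $\bar{x}^{(m+r)}$, we get an element $x\in\tilde{H}(R)$ above $\bar{x}$. Any element above $\bar{x}$ is given by the same formula.
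\end{proof}

\subsection{The standard family}\label{standard}

For $u=(u_0,\dots,u_{n-1})\in\Nil(R)^{\oplus n}$, let $G_u$ be the formal $\OO_K$-module defined by
\[ P_u(T)=u_0T+u_1T^q+\dots+u_{n-1}T^{q^{n-1}}+T^{q^n}, \]
and let $\wedge G_u$ be the one defined by $u_0T+\eps T^q$.

We use the following results of Drinfeld (\cite{Drinfeld}, Props.~1.7 and 4.2; see \cite{W10}, \S2.2 for this explicit form). Every one-dimensional formal $\OO_K$-module of height $n$ over $k$ is isomorphic to the one defined by $T^{q^n}$, so we may take $G_0$ to be $G_u$ with $u=0$. Its universal deformation is the module defined by $P_u$ over $A_0=k\powerseries{u_0,\dots,u_{n-1}}$, where $\pi=u_0$.

The modules $G_u$ and $G_0$ agree modulo the nilpotent ideal $(u)=(u_0,\dots,u_{n-1})$. Lemma~\ref{lifting} therefore gives a bijection
\[ \theta_u\from\tilde{G}_0(R)\to\tilde{G}_u(R), \]
where $\theta_u(\xi)$ is the unique element congruent to $\xi$ modulo $(u)$. By uniqueness, $\theta_u$ commutes with every base change $R\to R'$.

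\subsection{The Moore determinant of generating series}\label{determinant}

Let $\tau$ be the ring endomorphism of $R\laurentseries{z}$ which fixes $z$ and raises each coefficient to the $q$th power. For $f_1,\dots,f_n\in R\laurentseries{z}$ put
\[ \Delta(f_1,\dots,f_n)=\det\bigl(\tau^jf_i\bigr)_{1\leq i\leq n,\;0\leq j\leq n-1}. \]
This is alternating and $\FF_q\laurentseries{z}$-multilinear. On elements of $R$ it is the usual Moore determinant.

To a point $x$ of $\tilde{H}(R)$ we attach the series $f_x=\sum_m x^{(m+1)}z^m$. The relations $P(x^{(m+1)})=x^{(m)}$ say exactly that
\begin{equation}\label{functional}
\sum_j c_j\tau^jf_x=zf_x.
\end{equation}
So $x\mapsto f_x$ identifies $\tilde{H}(R)$ with the solutions of Eq.~\eqref{functional} having nilpotent coefficients, and $\pi$ acts on these as multiplication by $z$.

\begin{prop}\label{det} Let $x=(x_1,\dots,x_n)\in\tilde{G}_u(R)^n$. Then $\Delta(f_{x_1},\dots,f_{x_n})$ is the series attached to a point $\delta_u(x)\in\widetilde{\wedge G_u}(R)$. The map $\delta_u$ is $K$-multilinear and alternating, and it commutes with base change.
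\end{prop}

\begin{proof} Let $\mathbf{f}$ be the column vector with entries $f_{x_i}$. The series $g=\det(\mathbf{f},\tau\mathbf{f},\dots,\tau^{n-1}\mathbf{f})$ has nilpotent coefficients. By Eq.~\eqref{functional},
\[ \tau^n\mathbf{f}=(z-u_0)\mathbf{f}-u_1\tau\mathbf{f}-\dots-u_{n-1}\tau^{n-1}\mathbf{f}. \]
Therefore
\[ \tau g=\det(\tau\mathbf{f},\dots,\tau^n\mathbf{f})=(z-u_0)\det(\tau\mathbf{f},\dots,\tau^{n-1}\mathbf{f},\mathbf{f})=\eps(z-u_0)g. \]
That is, $u_0g+\eps\tau g=zg$, which is Eq.~\eqref{functional} for $\wedge G_u$. The other claims are properties of $\Delta$.
\end{proof}

The canonical lift $\tilde{G}$ of $\tilde{G}_0$ is the functor $R\mapsto\tilde{G}_0(R/\pi)$ on $\OO_L$-algebras in which $\pi$ is nilpotent. In the same way $\widetilde{\wedge G_0}$ and $\delta_0$ lift to $\wedge\tilde{G}$ and $\delta\from\tilde{G}^n\to\wedge\tilde{G}$. By Lemma~\ref{lifting} these lifts are simply base changes from $k$:
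\begin{equation}\label{basechange}
\tilde{G}=\tilde{G}_0\times_k\Spf\OO_L,\qquad
\wedge\tilde{G}=\widetilde{\wedge G_0}\times_k\Spf\OO_L,\qquad
\delta=\delta_0\times\mathrm{id}.
\end{equation}

\subsection{Comparison with the definition by isocrystals}

We check that $\wedge\tilde{G}$ and $\delta$ are the objects so named in \cite{W12}. This serves only to match the two statements of the theorem.

The definition there (\S2.3, made explicit in \S6.3) uses the isocrystal $M^*$ over $k\laurentseries{\pi}$ with basis $e,Fe,\dots,F^{n-1}e$ and $F^ne=\pi^{-1}e$. A point $x\in\tilde{G}_0(R)$ corresponds to the $(F\otimes\tau)$-invariant vector $\sum_{i\in\Z}F^ie\otimes (x^{(1)})^{q^i}$ of $M^*\hat{\otimes}_k\Nil(R)$, the roots of $x^{(1)}$ being those supplied by $x$. The top exterior power of $\tilde{G}_0$ is the functor of invariant vectors in $\wedge^nM^*\hat{\otimes}_k\Nil(R)$, and the determinant is the wedge product.

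Write $z$ for $\pi\otimes 1$. The vector corresponding to $x$ is then $\sum_{j=0}^{n-1}(\tau^jf_x)F^je$. So the wedge product of $x_1,\dots,x_n$ is $\Delta(f_{x_1},\dots,f_{x_n})\,\omega$, where $\omega=e\wedge\dots\wedge F^{n-1}e$. Since $F\omega=\eps z^{-1}\omega$, a vector $g\omega$ is invariant if and only if $\eps\tau g=zg$. This is Eq.~\eqref{functional} for $\wedge G_0$, so the two definitions agree.

\section{The deformation space at infinite level}

\subsection{Drinfeld bases as solutions of polynomial equations}

\begin{lemma}\label{moore} There are polynomials $D_0,\dots,D_{n-1}\in\FF_q[Y_1,\dots,Y_n]$ without constant term such that
\[ \prod_{a\in\FF_q^n}\Bigl(T-\sum_i a_iY_i\Bigr)=D_0T+D_1T^q+\dots+D_{n-1}T^{q^{n-1}}+T^{q^n}. \]
Moreover $D_0=(-1)^n\Delta(Y_1,\dots,Y_n)^{q-1}$.
\end{lemma}

\begin{proof} The polynomial $\Delta(Y)=\Delta(Y_1,\dots,Y_n)$ is nonzero, as its $n!$ monomials are distinct. Expand the Moore determinant $\Delta(Y_1,\dots,Y_n,T)$ of size $n+1$ along its last row, and divide by $\Delta(Y)$. The result is an $\FF_q$-linear polynomial in $T$ over $\FF_q(Y_1,\dots,Y_n)$, monic of degree $q^n$, with linear coefficient $(-1)^n\Delta(Y)^{q-1}$. It vanishes at each $Y_i$, hence on their $\FF_q$-span, so it equals the product. Setting $Y=0$ in the product gives $D_j(0)=0$.
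\end{proof}

Write $D=(D_0,\dots,D_{n-1})$; these are the Dickson invariants, up to sign.

\begin{lemma}\label{points} $\M_{G_0}(R)$ is the set of pairs $(u,x)$ with $u\in\Nil(R)^{\oplus n}$ and $x=(x_1,\dots,x_n)\in\tilde{G}_u(R)^n$ such that
\begin{equation}\label{drinfeld}
u=D\bigl(x_1^{(1)},\dots,x_n^{(1)}\bigr).
\end{equation}
Such a pair has $x_i^{(0)}=0$ for all $i$, and its image in $\Spf\OO_L$ is $u_0$.
\end{lemma}

\begin{proof} Let $S$ be a complete local Noetherian $A_0$-algebra. By definition, a Drinfeld basis for $G_u[\pi^m]$ over $S$ is a tuple $y_1,\dots,y_n$ in the maximal ideal, killed by $P_u^m$, such that $P_u(T)$ divides
\[ Q(T)=\prod_{a\in\FF_q^n}\Bigl(T-\sum_ia_iP_u^{m-1}(y_i)\Bigr) \]
in $S\powerseries{T}$. Both $P_u$ and $Q$ are distinguished polynomials of degree $q^n$. By uniqueness in Weierstrass division, divisibility means $P_u=Q$, and this equality already forces $P_u^m(y_i)=0$. Thus $A_m$ is the quotient of $A_0\powerseries{X_1^{(m)},\dots,X_n^{(m)}}$ by the $n$ relations
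\[ u=D\bigl(P_u^{m-1}(X_1^{(m)}),\dots,P_u^{m-1}(X_n^{(m)})\bigr), \]
and the transition maps are given by $X_i^{(m)}=P_u(X_i^{(m+1)})$.

Since $P_u^m(X_i^{(m)})=0$, each $X_i^{(m)}$ is nilpotent modulo $(u)$. So $(u)$ is an ideal of definition of every $A_m$. (In particular, completing $\varinjlim A_m$ along the maximal ideal of $A_1$ gives the same ring $A$.) A continuous map $A\to R$ is therefore a compatible system of continuous maps $A_m\to R$, which is a pair $(u,x)$ as in the statement.
\end{proof}

We can now define a morphism over $k$,
\[ \rho\from\M_{G_0}\to\tilde{G}_0^n,\qquad (u,x)\mapsto\bigl(\theta_u^{-1}(x_1),\dots,\theta_u^{-1}(x_n)\bigr). \]
Together with $u_0$ it gives a morphism $\M_{G_0}\to\tilde{G}^n$ over $\OO_L$. This is the morphism of \cite{W12}, since both are defined by reducing the universal Drinfeld basis modulo an ideal of definition and applying Lemma~\ref{lifting}.

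All of this applies to $\wedge G_0$: rescaling the coordinate by $\lambda\in k$ with $\lambda^{q-1}=\eps$ turns $\wedge G_u$ into the standard family of height $1$. In the original coordinate, $\M_{\wedge G_0}(R)$ is the set of pairs $(u_0,w)$ with $u_0\in\Nil(R)$ and $w\in\widetilde{\wedge G_u}(R)$ such that
\begin{equation}\label{heightone}
\bigl(w^{(1)}\bigr)^{q-1}=(-1)^nu_0.
\end{equation}
We write $\rho'\from\M_{\wedge G_0}\to\widetilde{\wedge G_0}$ for the corresponding morphism. Thus $\rho'(u_0,w)$ is the unique point congruent to $w$ modulo $u_0$.

\subsection{Statement of the theorem}

\begin{Theorem}[Weinstein]\label{mainthm} Taking the determinant of a Drinfeld basis, $d(u,x)=(u_0,\delta_u(x))$, defines a morphism $d\from\M_{G_0}\to\M_{\wedge G_0}$, and
\[
\xymatrix{
\M_{G_0}\ar[r]^{d}\ar[d] & \M_{\wedge G_0}\ar[d]\\
\tilde{G}^n\ar[r]_{\delta} & \wedge\tilde{G}
}
\]
is a Cartesian diagram of formal schemes over $\Spf\OO_L$.
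\end{Theorem}

In the next two subsections we prove the following facts.
\begin{enumerate}
\item The morphism $\rho$ is an isomorphism, in every height. In particular so is $\rho'$.
\item The map $d$ takes values in $\M_{\wedge G_0}$, and $\rho'\circ d=\delta_0\circ\rho$.
\end{enumerate}
They imply the theorem at once. Consider the diagram
\[
\xymatrix{
\M_{G_0}\ar[r]^{d}\ar[d] & \M_{\wedge G_0}\ar[d]\\
\tilde{G}^n\ar[r]^{\delta}\ar[d] & \wedge\tilde{G}\ar[d]\\
\tilde{G}_0^n\ar[r]^{\delta_0} & \widetilde{\wedge G_0}.
}
\]
The lower square is Cartesian by Eq.~\eqref{basechange}. The upper square commutes by (2) and because $d$ preserves $u_0$. The outer rectangle is Cartesian by (1), since its vertical sides are the isomorphisms $\rho$ and $\rho'$. Hence the upper square is Cartesian.

\subsection{The morphism $\rho$ is an isomorphism}\label{fixedpoint}

\begin{prop}\label{rhoiso} For every $\xi=(\xi_1,\dots,\xi_n)\in\tilde{G}_0(R)^n$ there is exactly one $u\in\Nil(R)^{\oplus n}$ for which $\theta_u(\xi_1),\dots,\theta_u(\xi_n)$ satisfy Eq.~\eqref{drinfeld}. That is, $\rho$ is an isomorphism.
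\end{prop}

\begin{proof} Put $y_i(u)=\theta_u(\xi_i)^{(2)}$, so that $\theta_u(\xi_i)^{(1)}=P_u(y_i(u))$. Then Eq.~\eqref{drinfeld} reads $u=\Phi(u)$, where
\[ \Phi(u)=D\bigl(P_u(y_1(u)),\dots,P_u(y_n(u))\bigr). \]
Let $N$ be a nilpotent ideal containing $\xi_1^{(2)},\dots,\xi_n^{(2)}$. Any two elements of $\Nil(R)^{\oplus n}$ lie in $N^{\oplus n}$ for some such $N$. So it is enough to show that $\Phi$ has exactly one fixed point in $N^{\oplus n}$.

If $u\in N^{\oplus n}$, then $y_i(u)\in N$, because $y_i(u)\equiv\xi_i^{(2)}$ modulo $(u)$. Since $D(0)=0$, it follows that $\Phi$ maps $N^{\oplus n}$ to itself.

Now suppose $u,u'\in N^{\oplus n}$ are congruent modulo $N^s$, with $s\geq 1$. Then $y_i(u)\equiv y_i(u')$ modulo $N^s$, because $\theta_u$ commutes with base change to $R/N^s$. Each term of
\[ P_u(y_i)=u_0y_i+u_1y_i^q+\dots+u_{n-1}y_i^{q^{n-1}}+y_i^{q^n} \]
is a product of at least two elements of $N$, and replacing $u$ by $u'$ changes each factor by an element of $N^s$. Hence $P_u(y_i(u))\equiv P_{u'}(y_i(u'))$ modulo $N^{s+1}$, and so
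\[ \Phi(u)\equiv\Phi(u')\pmod{N^{s+1}}. \]

If $N^r=0$, the iterate $\Phi^r$ is therefore constant on $N^{\oplus n}$, say with value $c$. Then $\Phi(c)=\Phi^r(\Phi(0))=c$, and any fixed point $u$ satisfies $u=\Phi^r(u)=c$.
\end{proof}

\subsection{The determinant of a Drinfeld basis}

\begin{prop}\label{detbasis} Let $(u,x)\in\M_{G_0}(R)$ and $w=\delta_u(x)$. Then $(u_0,w)\in\M_{\wedge G_0}(R)$, and $\rho'(u_0,w)=\delta_0(\rho(u,x))$.
\end{prop}

\begin{proof} Since $x_i^{(0)}=0$, each $f_{x_i}$ is a power series with constant term $x_i^{(1)}$. Hence $w^{(1)}=\Delta(x_1^{(1)},\dots,x_n^{(1)})$. By Lemma~\ref{moore} and Eq.~\eqref{drinfeld},
\[ \bigl(w^{(1)}\bigr)^{q-1}=(-1)^nD_0\bigl(x_1^{(1)},\dots,x_n^{(1)}\bigr)=(-1)^nu_0, \]
which is Eq.~\eqref{heightone}.

The points $\rho'(u_0,w)$ and $\delta_0(\rho(u,x))$ of $\widetilde{\wedge G_0}(R)$ are both congruent to $w$ modulo $(u)$. For the first this holds by the definition of $\rho'$. For the second it holds because $\rho(u,x)\equiv x$ and the determinant commutes with base change to $R/(u)$. By Lemma~\ref{lifting} the two points are equal.
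\end{proof}

This completes the proof of Thm.~\ref{mainthm}.

\subsection{Formulas in coordinates}

The coordinate $X=\xi^{(1)}$ identifies $\tilde{G}_0$ with $\Spf k\powerseries{X^{1/q^\infty}}$. If $\xi=\rho(u,x)$, then $\xi_i^{(m+1)}\equiv x_i^{(m+1)}$ modulo $(u)$, so that $\xi_i^{(1)}=(x_i^{(m+1)})^{q^{nm}}$ for large $m$. Thus Prop.~\ref{rhoiso} gives the description of $A$ found in \cite{W12}, \S5.2.

\begin{cor} There is an isomorphism of topological $k$-algebras
\[ k\powerseries{X_1^{1/q^\infty},\dots,X_n^{1/q^\infty}}\to A,\qquad X_i\mapsto\lim_{m\to\infty}\bigl(X_i^{(m+1)}\bigr)^{q^{nm}}. \]
In particular $A$ is perfect.
\end{cor}

Finally, extracting a coefficient from $\Delta(f_{x_1},\dots,f_{x_n})$ gives
\[ \delta_u(x)^{(m)}=\sum_{b_1+\dots+b_n=m-1}\Delta\bigl(x_1^{(b_1+1)},\dots,x_n^{(b_n+1)}\bigr). \]
For $u=0$ and $m=1$ this is the series for $\delta$ in \cite{W12}, \S5.1. For a Drinfeld basis only the terms with all $b_i\geq 0$ survive, and the substitution $a_i=m-1-b_i$ turns the sum into the form $\mu_m(x_1^{(m)},\dots,x_n^{(m)})$ of \cite{W10}, \S3 and \cite{W12}, \S5.2. So $d$ is the determinant morphism of those papers at every finite level.

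\end{document}
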